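\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title{The Exact Roughness of RBM in a Wedge\\ and in Higher-Dimensional Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be reflected Brownian motion (RBM) in a wedge, with Varadhan--Williams parameter $\alpha$. Lakner, Reed and Zwart showed that for $1<\alpha<2$ it is a Dirichlet process $Z=X+Y$, and that the reflection term $Y$ has finite strong $p$-variation exactly when $p>\alpha$. We determine what happens at the critical exponent. For every $0<\alpha<2$ and every gauge $\psi$, with no monotonicity or regularity assumed, an integral test decides whether $Y$ has finite $\psi$-variation. For $1\le\alpha<2$, the $p$-variation of $Y$ on $[0,t]$ almost surely equals $\kappa L(t)/(p-\alpha)+W(t)+o(1)$ as $p\downarrow\alpha$. Here $L$ is the local time at the vertex, and $W$, read in local time, is a spectrally positive Cauchy process. The test, and the expansion when $\alpha>1$, also hold in smooth cones of any dimension. In polyhedral cones satisfying a transversality condition, we prove that every RBM is a Dirichlet process, and we give a necessary and sufficient condition for $Y$ to have finite $p$-variation, $1\le p<2$.
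\end{abstract}

\section{Introduction and Main Results}

Fix $0<\xi<2\pi$ and let $S$ be the planar wedge $\{0\le\theta\le\xi\}$, with edges $\partial S_1=\{\theta=0\}$ and $\partial S_2=\{\theta=\xi\}$. The edge $\partial S_j$ carries a constant direction of reflection $v_j$, whose angle $\theta_j\in(-\pi/2,\pi/2)$ with the inward normal is counted positively toward the vertex. Put $\alpha=(\theta_1+\theta_2)/\xi$. For $\alpha<2$, Varadhan and Williams \cite{VW} constructed the corresponding reflected Brownian motion (RBM) $Z$ as the unique solution of a submartingale problem.

Within this range, Williams \cite{Wsemi} proved that $Z$ is a semimartingale if and only if $\alpha<1$. Kang and Ramanan \cite{KR} for $\alpha=1$, and Lakner, Reed and Zwart \cite{LRZ} for $1<\alpha<2$, proved that it is still a Dirichlet process. This means that $Z=X+Y$, where $X$ is a local martingale (here a Brownian motion) and $Y$ is continuous, adapted and of zero energy: its sums of squared increments tend to zero in probability along any sequence of partitions of $[0,T]$ with vanishing mesh. It is also shown in \cite{LRZ} that, when $Z$ starts at the vertex, $Y$ has finite strong $p$-variation if and only if $p>\alpha$. The process was later constructed with drift \cite{LLR}, but we know of no finer result on the variation of $Y$.

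Our first two theorems use only a few features of the wedge. Let $S\ne\R^d$ be a closed cone in $\R^d$, $d\ge2$. Let $\{P^z,z\in S\}$ be a strong Markov family on $C(\R_+,S)$, with coordinate process $Z$ and the usual augmented filtration $(\mathcal F_t)$. Set $\tau_0=\inf\{t>0:Z(t)=0\}$, and write $V_1$ for total variation.

\begin{definition}\label{def:cone}
We call $Z$ a conical RBM of index $\alpha\in(0,2)$ if the following conditions hold.
\begin{enumerate}
\item $Z$ moves as a standard Brownian motion until it hits $\partial S$, and it spends zero time in $\partial S$.
\item Under $P^z$, the process $cZ(\cdot/c^2)$ has law $P^{cz}$ for each $c>0$.
\item There is a continuous $\rho:S\to\R_+$, positive off the vertex and with $\rho(cz)=c\rho(z)$, such that under each $P^z$ we have $\tau_0<\infty$ a.s.\ and $\rho(Z(\cdot\wedge\tau_0))^\alpha$ is a local martingale.
\item $\sup_{\rho(z)=1}E^z[V_1(Y,[0,T_*])^2]<\infty$, where $T_*$ is the exit time of $\rho(Z)$ from $(1/2,2)$.
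\end{enumerate}
Here $Y=Z-X$, and $X$ is the unique Brownian motion started from $Z(0)$ for which $Y$ is constant while $Z$ is in the interior of $S$ (see Lemma \ref{lem:X}).
\end{definition}

Lemma \ref{lem:examples} shows that RBM in a wedge with $0<\alpha<2$ is a conical RBM, with $\rho^\alpha=r^\alpha\cos(\alpha\theta-\theta_1)$. So is the RBM of Kwon and Williams \cite{KW} in a smooth cone of dimension $d\ge3$, when their parameter $\alpha$ lies in $(0,2)$.

\subsection{Integral Test Result}

\begin{definition}
A gauge is any locally bounded function $\psi:\R_+\to\R_+$ with $\psi(0)=0$. The $\psi$-variation $V_\psi(f,J)$ of $f$ on an interval $J$ is the supremum of $\sum_i\psi(\|f(t_i)-f(t_{i-1})\|)$ over all partitions of $J$. We write $V_p$ when $\psi(x)=x^p$, and we set
\[
m_\psi(r)=\sup_{0<x\le r}\frac{\psi(x)}{x},\qquad I_\alpha(\psi)=\int_0^1\frac{m_\psi(r)}{r^\alpha}\,dr .
\]
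\end{definition}

\begin{theorem}\label{thm:test}
Let $Z$ be a conical RBM of index $\alpha\in(0,2)$ and let $z\in S$. Then $P^z$-a.s., simultaneously for all gauges $\psi$ and all $s<t$ such that $Z$ visits the vertex during $(s,t)$,
\[
V_\psi(Y,[s,t])<\infty\quad\Longleftrightarrow\quad I_\alpha(\psi)<\infty .
\]
If $\alpha\ge1$, the supremum over partitions of $[s,t]$ of mesh at most $\delta$ tends, as $\delta\downarrow0$, to $0$ when $I_\alpha(\psi)<\infty$ and to $\infty$ otherwise. On every other compact interval, $Y$ has finite total variation.
\end{theorem}

Taking $\psi(x)=x^p$ with $1\vee\alpha<p<2$ shows that $Y$ has zero energy, so every conical RBM is a Dirichlet process. In the wedge, power gauges recover the results of \cite{KR,LRZ} quoted above. The gauge $\psi(x)=x$ gives the semimartingale threshold of \cite{Wsemi}, which was studied in smooth cones by Kwon \cite{Kwon} and by Costantini and Kurtz \cite{CK}. At the critical exponent, for $1\le\alpha<2$, the gauge $x^\alpha/\log^\beta(e+1/x)$ gives finite variation if and only if $\beta>1$. The second assertion of the theorem shows that $Y$ has no exact gauge like the one Taylor \cite{Taylor} found for Brownian motion. In this respect it resembles a stable process; compare \cite{Bret,FT}.

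\subsection{Critical Variation Result}

Although no gauge gives a nontrivial limit, the critical variation can be renormalized. Let $L$ be the local time of $Z$ at the vertex, normalized so that excursions on which $\rho(Z)$ reaches $1$ occur at rate one. Let $\sigma(a)=\inf\{t:L(t)>a\}$.

\begin{theorem}\label{thm:exp}
Let $Z$ be a conical RBM with $1<\alpha<2$, or RBM in a wedge with $\alpha=1$. There is a constant $\kappa\in(0,\infty)$ such that for each $z\in S$, $P^z$-a.s., the limit
\begin{equation}\label{eq:main}
W(t)=\lim_{p\downarrow\alpha}\Big(V_p(Y,[0,t])-\frac{\kappa L(t)}{p-\alpha}\Big)
\end{equation}
exists, locally uniformly in $t$. Under $P^0$, the process $W\circ\sigma$ is a L\'evy process with no Gaussian part and with L\'evy measure $(\kappa/\alpha)x^{-2}dx$ on $(0,\infty)$. For the wedge with $\alpha=1$ we have $\kappa=2/\xi$.
\end{theorem}

In general, $\kappa/\alpha$ is the rate of the excursions over which the $\alpha$-variation of $Y$ exceeds one. We do not have a closed form for it when $\alpha>1$. The stable limit is in the spirit of Greenwood's theorem \cite{Green} on stable paths. The main difficulty is that $V_p$ is a supremum over all partitions, and an optimal partition may join different excursions.

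The almost sure statements in Theorems \ref{thm:test} and \ref{thm:exp} survive a locally equivalent change of measure. They therefore remain true when a constant drift is added to $X$.

\subsection{Polyhedral Cone Result}

In a polyhedral cone, $Y$ may be rough along edges as well as at the vertex. Let $S\subset\R^d$, $d\ge2$, be a pointed convex polyhedral cone with nonempty interior. Let $F_1,\dots,F_m$ be its facets, with inward unit normals $n_i$ and directions of reflection $v_i$. For a face $F\ne\{0\}$, put $E_F=\spn\{v_i:F_i\supset F\}$. We assume the transversality condition
\begin{equation}\label{eq:trans}
E_F\cap\spn F=\{0\}\quad\text{for every face }F\ne\{0\}.
\end{equation}
In an orthant, this holds whenever the proper principal minors of the reflection matrix are nonzero. The next definition is the extended Skorokhod problem of Ramanan \cite{Ram}, with no constraint at the vertex.

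\begin{definition}\label{def:poly}
Let $X$ be a standard Brownian motion, started from a point of $S$, in a filtration satisfying the usual conditions. A continuous adapted $S$-valued process $Z=X+Y$ with $Y(0)=0$ is a polyhedral RBM if a.s.\ the following hold.
\begin{enumerate}
\item $Z$ spends zero time in $\partial S$.
\item If $Z\ne0$ on $[s,t]$, then $Y(t)-Y(s)$ is a nonnegative combination of those $v_i$ for which $Z$ meets $F_i$ during $[s,t]$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:poly}
Under \eqref{eq:trans}, every polyhedral RBM is a Dirichlet process. Let $\Sigma=\bigcup_{i\ne j}F_i\cap F_j$. For each $1\le p<2$ and $T>0$, almost surely,
\[
V_p(Y,[0,T])<\infty\quad\Longleftrightarrow\quad\int_0^T\dist(Z(t),\Sigma)^{p-2}\,dt<\infty .
\]
In particular, $Z$ is a semimartingale if and only if $1/\dist(Z,\Sigma)$ is a.s.\ locally integrable.
\end{theorem}

No Markov property, uniqueness or completely-$\mathcal S$ condition is required. The theorem covers the wedge with $1\le\alpha<2$ and the processor sharing RBMs of \cite{KR}. It does not assert existence, and it does not compute the critical exponent from the data.

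Kang and Ramanan \cite{KR} obtained the Dirichlet property for Markov solutions from a hypothesis that follows from an oscillation inequality. We show that \eqref{eq:trans} implies such an inequality, using an induction over faces in the manner of \cite{BE,DW}.

\subsection{Organization of the Remainder of the Paper}

Section \ref{sec:exc} constructs $X$, verifies the examples and estimates the variation of $Y$ over an excursion. Sections \ref{sec:test}, \ref{sec:exp} and \ref{sec:poly} prove Theorems \ref{thm:test}, \ref{thm:exp} and \ref{thm:poly} in turn. Throughout, $\osc(f,J)=\sup_{s,t\in J}\|f(t)-f(s)\|$, and $C,c$ are positive constants that may change from line to line.

\section{Results Related to the Excursions of $Z$}\label{sec:exc}

The construction of $X$ follows \cite{KR2,LRZ}, and in the wedge it produces the same process as in \cite{LRZ}.

\begin{lemma}\label{lem:X}
Assume Conditions 1 and 2 of Definition \ref{def:cone}. Under each $P^z$ there is a unique $(\mathcal F_t)$-Brownian motion $X$ started from $z$ such that $Y=Z-X$ is constant on every interval that $Z$ spends in the interior of $S$. Condition 2 holds for the pair $(Z,Y)$. For a finite stopping time $\tau$, the conditional law of $(Z(\tau+\cdot),Y(\tau+\cdot)-Y(\tau))$ given $\mathcal F_\tau$ is the law of $(Z,Y)$ under $P^{Z(\tau)}$.
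\end{lemma}

\begin{proof}
Let $H^\delta$ be the indicator of the successive time intervals that begin when $\dist(Z,\partial S)\ge\delta$ and end at the next visit to $\partial S$. Let $X^\delta=\int H^\delta dZ$, a locally finite sum of increments of $Z$. By the strong Markov property, $X^\delta$ is a continuous martingale whose bracket is $\int H^\delta dt$ times the identity. As $\delta\downarrow0$, $H^\delta$ increases to $1$ at almost every time, and $X^\delta=\int H^\delta dX^{\delta'}$ for $\delta'<\delta$. Hence $z+X^\delta$ converges in $L^2$, locally uniformly, to a martingale $X$. It is a Brownian motion by L\'evy's theorem, and $Z-X$ is constant on each of the above intervals.

Conversely, if $X'$ is any Brownian motion with the stated property, then $X^\delta=\int H^\delta dX'\to X'-X'(0)$. This gives uniqueness, and the same argument applies to the shifted and the rescaled processes. Since $X^\delta$ is a fixed measurable functional of the path, scaling and the strong Markov property pass from $Z$ to $(Z,Y)$.
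\end{proof}

\begin{lemma}\label{lem:examples}
For $0<\alpha<2$, RBM in a wedge is a conical RBM of index $\alpha$. So is the RBM of \cite{KW} in a cone with smooth cross-section and with a smooth, radially constant, nontangential reflection field $v$.
\end{lemma}

\begin{proof}
We use the following facts from \cite{VW,Wsemi} and \cite{KW}.
\begin{itemize}
\item $Z$ is strong Markov, and it is the unique solution of the submartingale problem that spends zero time at the vertex.
\item $\tau_0<\infty$ a.s. Before $\tau_0$, $Z$ is a Brownian motion plus $\int v(Z)\,dU$, where $U$ is continuous and increases only on $\partial S$.
\item There is a positive harmonic function $\Phi\in C^2(S\setminus\{0\})$, homogeneous of degree $\alpha$, with $v\cdot\nabla\Phi=0$ on $\partial S\setminus\{0\}$.
\end{itemize}
The occupation formula shows that no time is spent on the smooth part of $\partial S$, which gives Condition 1. Uniqueness gives Condition 2, and It\^o's formula gives Condition 3 with $\rho=\Phi^{1/\alpha}$. By the proof of Lemma \ref{lem:X}, $Y=\int v(Z)\,dU$ before $\tau_0$.

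On $\{1/2\le\rho\le2\}$ we have $\|\nabla\Phi(z)\|\ge\alpha\Phi(z)/\|z\|\ge c$. So $c^2T_*$ is at most the bracket of a bounded martingale, and $E^zT_*^2\le C$ when $\rho(z)=1$. Choose $g$ of class $C^2$ on this compact set with $v\cdot\nabla g\ge\|v\|$ on $\partial S$; near $\partial S$, a multiple of the distance to $\partial S$ will do. It\^o's formula gives $V_1(Y,[0,T_*])\le C+CT_*+|\int_0^{T_*}\nabla g(Z)\cdot dX|$, and Condition 4 follows.
\end{proof}

From now until Section \ref{sec:poly}, $Z$ is a conical RBM. By Condition 3,
\begin{equation}\label{eq:hit}
P^z(\rho(Z)\text{ reaches }r\text{ before }\tau_0)=(\rho(z)/r)^\alpha,\qquad 0<\rho(z)\le r .
\end{equation}
Under $P^0$, the first zero after time $t$ is finite and scales like $t$, so the vertex is regular and recurrent. Let $\Lambda$ be the zero set of $Z$, and let $G(t)$ be the last zero in $[0,t]$.

We apply It\^o's excursion theorem \cite[Theorem 22.11]{Kal} to the regenerative process $(Z,Y-Y\circ G)$. The local time $L$ is continuous and unbounded, and $dL$ has support $\Lambda$. The excursions $e$, indexed by local time, form a Poisson point process with intensity $da\,\n(de)$. Each $e$ records both the path of $Z$ and the increments of $Y$. Over the excursion $e$, we write
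\[
h(e)=\sup\rho(Z),\qquad \omega(e)=\osc Y,\qquad w_p(e)=V_p(Y),\qquad \ell(e)=w_1(e).
\]

By \eqref{eq:hit} and our normalization, $\n(h\ge r)=r^{-\alpha}$. So $L(t)$ is the limit, as $r\downarrow0$, of $r^\alpha$ times the number of excursions with $h\ge r$ begun before $t$. It follows that under $P^0$,
\begin{equation}\label{eq:scale}
(cZ,cY,c^\alpha L)(\cdot/c^2)\overset{d}{=}(Z,Y,L),
\end{equation}
and that Brownian scaling by $c$ maps $\n$ to $c^\alpha\n$. The pieces of $Y$ over disjoint intervals of local time are independent and stationary. In particular, as found for the wedge in \cite{Wloc,LRZ}, $\sigma$ is a stable subordinator of index $\alpha/2$ and $Y\circ\sigma$ is strictly $\alpha$-stable.

A \emph{step of level} $k\in\mathbb Z$ is a piece of the path that begins with $\rho(Z)=2^k$ and ends when $\rho(Z)$ reaches $2^{k-1}$ or $2^{k+1}$, at which time the next step begins. The steps tile each excursion. They also tile $[0,\tau_0)$ when $\rho(Z(0))\in2^{\mathbb Z}$.

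\begin{lemma}\label{lem:steps}
Let $f\ge0$ be a functional of a step that is homogeneous of degree $b>0$ under Brownian scaling, and suppose that $\sup_{\rho(z)=1}E^zf^q<\infty$ for some $q\ge1$. Let $f^{(N)}$ be the sum of $f$ over the steps of level at most $N$ in $[0,\tau_0)$, or in an excursion. Then
\[
\|f^{(N)}\|_{L^q(P^z)}\le C2^{Nb}\quad\text{for }\rho(z)\in2^{\mathbb Z},\qquad \n\big((f^{(0)})^q;\,h\ge1\big)<\infty .
\]
\end{lemma}

\begin{proof}
By Condition 3, a step ends at the lower level with probability $2^\alpha/(1+2^\alpha)$. By \eqref{eq:hit}, the probability that it is followed by another step of the same level before $Z$ hits the vertex is therefore a constant $\beta<1$. Let $f_{k,j}$ be the value of $f$ on the $j$th step of level $k$, or $0$ if there is no such step. Then $E^zf_{k,j}^q\le C\beta^{j}2^{kbq}$, and Minkowski's inequality gives the first bound.

Under $\n$, that bound covers the steps after $\rho(Z)$ first reaches $1$. An earlier step has level $k\le-1$, and $\rho(Z)$ visits $1$ at or after its end. The strong Markov property and \eqref{eq:hit} give
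\[
\n(f_{k,j}^q;\text{ such a visit occurs})\le2^{-k\alpha}\cdot C\beta^j2^{kbq}\cdot2^{(k+1)\alpha}\le C\beta^j2^{kbq},
\]
and Minkowski's inequality applies again.
\end{proof}

\begin{lemma}\label{lem:tails}
We have $V_1(Y,[0,\tau_0])<\infty$ $P^z$-a.s. There are $c_1,c_2\in(0,\infty)$ such that for all $a,x>0$,
\[
\n(\ell>x)=c_1x^{-\alpha},\qquad\n(\omega>x)=c_2x^{-\alpha},\qquad P^0\big(\osc(Y,[0,\sigma(a)])>x\big)\le Cax^{-\alpha}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:steps} with $f=V_1(Y)$, $b=1$ and $q=2$. Only finitely many steps in $[0,\tau_0)$ have positive level, so the first claim holds when $\rho(z)=1$, and then for all $z$ by scaling. We also obtain $\n(\ell^2;1\le h<2)<\infty$. Since $\alpha<2$, scaling gives
\[
\n(\ell>1)\le\n(h\ge1)+\sum_{j\ge1}\n(\ell^2;2^{-j}\le h<2^{1-j})\le1+C\sum_{j\ge1}2^{j(\alpha-2)}<\infty .
\]
The two identities follow by scaling, with $c_2\le c_1<\infty$. If $c_2=0$, then after reaching $\{\rho=1\}$ the process $Z$ would follow a Brownian motion until it hits the origin. This is impossible for $d\ge2$.

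For the last bound, write $Y=Z-X$. We have $P^0(\sup_{[0,\sigma(a)]}\|Z\|>x)\le a\,\n(h\ge cx)\le Cax^{-\alpha}$. By Doob's inequality and the stable tail of $\sigma(a)$,
\[
P^0\Big(\sup_{[0,\sigma(a)]}\|X\|>x\Big)\le P^0(\sigma(a)>x^2)+Cx^{-2}E^0[\sigma(a)\wedge x^2]\le Cax^{-\alpha}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:test}}\label{sec:test}

Let $B(r,J)$ be the supremum, over partitions of $J$, of the sum of those increment norms $\|Y(t_i)-Y(t_{i-1})\|$ that exceed $r$. For any function $\tilde Y$,
\begin{equation}\label{eq:approx}
\sup_J\|Y-\tilde Y\|\le r/4\quad\Longrightarrow\quad B(r,J)\le2V_1(\tilde Y,J).
\end{equation}
This is the idea behind truncated variation \cite{BL}. We combine it with the familiar device of counting oscillations by stopping times, as in \cite{Man}.

\begin{proposition}\label{prop:B}
For each $z\in S$ and $T>0$, there is a $P^z$-a.s.\ finite random variable $C_T$ such that $B(2^{-k},[0,T])\le C_T\sum_{j=0}^k2^{j(\alpha-1)}$ for all $k\ge0$.
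\end{proposition}

\begin{proof}
We construct $\tilde Y$ for $r=2^{-k}$. On $[0,\tau_0]$ we may take $\tilde Y=Y$, so it suffices to work under $P^0$ on $[0,\sigma(a)]$ for a fixed $a$.

Put $T_0=0$. Let $U_j$ be the first time after $T_j$ at which $\|Y-Y(T_j)\|=r/4$, and let $T_{j+1}$ be the first zero of $Z$ at or after $U_j$. Set $\tilde Y=Y(T_j)$ on $[T_j,U_j)$ and $\tilde Y=Y$ on $[U_j,T_{j+1}]$. The nondegenerate intervals $[U_j,T_{j+1}]$ lie in distinct excursions. Hence, with $N_k=\#\{j:T_j\le\sigma(a)\}$,
\[
V_1(\tilde Y,[0,\sigma(a)])\le2rN_k+\sum_e\ell(e)1\{\ell(e)>r\},
\]
where the sum runs over the excursions up to local time $a$.

Finitely many of these excursions have $\ell>1$. The number with $\ell\in(2^{-j},2^{1-j}]$ is Poisson with mean $c2^{j\alpha}$, so it is a.s.\ $O(2^{j\alpha})$. Thus the sum satisfies the required bound.

The variables $r^{-\alpha}(L(T_{j+1})-L(T_j))$ are positive and i.i.d., and by \eqref{eq:scale} their law does not depend on $r$. If $\beta<1$ is their Laplace transform at $1$, then $P^0(N_k>j)\le P^0(L(T_j)\le a)\le\exp(ar^{-\alpha})\beta^j$. The Borel--Cantelli lemma gives $N_k=O(2^{k\alpha})$ a.s., and \eqref{eq:approx} completes the proof.
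\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
The last assertion is contained in Lemma \ref{lem:tails}. Write $m=m_\psi$ and $r_k=2^{-k}$. Since $m$ is nondecreasing and $\psi$ is locally bounded, $I_\alpha(\psi)<\infty$ if and only if $\sum_{k\ge0}m(r_k)2^{k(\alpha-1)}<\infty$.

Suppose that this sum is finite, and put $r_{-1}=2\vee\osc(Y,[0,T])$. Given a partition of $[0,T]$, let $b_k$ be the sum of the increment norms that lie in $(r_k,r_{k-1}]$. Then $b_0+\dots+b_k\le B(r_k,[0,T])$. The weights $m(r_{k-1})$ are nonincreasing in $k$, so summation by parts and Proposition \ref{prop:B} give
\[
\sum_i\psi(\|Y(t_i)-Y(t_{i-1})\|)\le\sum_{k\ge0}m(r_{k-1})b_k\le C_T\sum_{k\ge0}m(r_{k-1})2^{k(\alpha-1)}<\infty .
\]
If the mesh is so small that all increments have norm at most $\eta$, we may replace $m(r_{k-1})$ by $m(r_{k-1}\wedge\eta)$. When $\alpha\ge1$, convergence of the series forces $m(0+)=0$, so the bound tends to zero with $\eta$.

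For the converse, consider an excursion with $\omega>r$, and let $0<x\le r$. Successive exit times from balls of radius $x$ produce at least $\lfloor r/x\rfloor\ge r/(2x)$ increments of $Y$ of norm exactly $x$. So the $\psi$-variation over this excursion is at least $rm(r)/2$.

Almost surely, for all rational $0\le a<b$, the number of excursions with local time in $(a,b]$ and $\omega\in(r_k,r_{k-1}]$ is asymptotic to $c(b-a)2^{k\alpha}$. If $(s,t)$ meets $\Lambda$, we can choose $L(s)<a<b<L(t)$. Then for all large $k_0$,
\[
V_\psi(Y,[s,t])\ge c(b-a)\sum_{k\ge k_0}m(r_k)2^{k(\alpha-1)},
\]
which is infinite when $I_\alpha(\psi)=\infty$. Only finitely many excursions in $[s,t]$ last longer than $\delta$, so for large $k_0$ the bound also holds for partitions of mesh at most $\delta$. None of the exceptional null sets depends on $\psi$, $s$ or $t$.
\end{proof}

\section{Proof of Theorem \ref{thm:exp}}\label{sec:exp}

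In this section we assume the hypotheses of Theorem \ref{thm:exp}, and $P,E$ refer to $P^0$. Fix $p_0$ with $\alpha<p_0<\min(2,4\alpha/3)$. We consider $\alpha<p\le p_0$ and put $\eps=p-\alpha$. Constants do not depend on $p$. For an interval $I=(a,b]$ of local time, define
\[
V_p(I)=V_p(Y,[\sigma(a),\sigma(b)]),\qquad Q_p(I)=\sum_{e\text{ in }I}w_p(e),\qquad\Delta_p(I)=V_p(I)-Q_p(I)\ge0 .
\]
By \eqref{eq:scale}, these quantities scale in law like $|I|^{p/\alpha}$. Let $\eps_j=j^{-3/2}$ and $p_j=\alpha+\eps_j$.

\begin{proposition}\label{prop:Q}
Let $\kappa=\alpha\,\n(w_\alpha>1)\in(0,\infty)$. Then $\eps Q_p((0,1])\to\kappa$ in probability as $p\downarrow\alpha$. Moreover, $Q_{p_j}((0,a])-\kappa a/\eps_j$ converges a.s., locally uniformly in $a$, to a L\'evy process with no Gaussian part and with L\'evy measure $(\kappa/\alpha)x^{-2}dx$ on $(0,\infty)$.
\end{proposition}

\begin{proposition}\label{prop:D}
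Write $\Delta_p=\Delta_p((0,1])$. Then $E\Delta_p$ has a finite limit $\lambda$ as $p\downarrow\alpha$, and $E|\Delta_p-E\Delta_p|^{5/4}\le C\eps^{3/4}$.
\end{proposition}

We first deduce the theorem from these propositions. Their proofs, and the computation of $\kappa$ for $\alpha=1$, occupy the three subsections below.

For a continuous $f$, the map $p\mapsto V_p(f,J)$ is convex and lower semicontinuous, and $V_p\le(\osc f)^{p-\alpha}V_\alpha$. So $V_p(f,J)\to V_\alpha(f,J)\in[0,\infty]$ as $p\downarrow\alpha$. When $p\ge1$ and the $p$-variation is finite, $V_p(f,[s,t])$ is superadditive and continuous in $(s,t)$ \cite[Proposition 5.8]{FV}. Put $g_p(x,y)=(x\vee y)^{p-1}(x\wedge y)$.

\begin{lemma}\label{lem:glue}
Let $f$ be continuous with finite $p$-variation on $[a,b]$, let $u\in[a,b]$, and write $V[s,t]=V_p(f,[s,t])$. There are $a\le s\le u\le t\le b$ such that $V[s,t]=\|f(t)-f(s)\|^p$ and
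\begin{align*}
0\le V[a,b]-V[a,u]-V[u,b]&\le\|f(t)-f(s)\|^p-V[s,u]-V[u,t]\\
&\le4g_p\big(\osc(f,[s,u]),\osc(f,[u,t])\big).
\end{align*}
\end{lemma}

\begin{proof}
Every partition has two consecutive points enclosing $u$. So $V[a,b]$ is the maximum of $V[a,s]+\|f(t)-f(s)\|^p+V[t,b]$ over $s\le u\le t$. At a maximizer, superadditivity gives the identity and the first two inequalities. The third holds because $(x+y)^p-x^p\le4x^{p-1}y$ for $x\ge y\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
We claim that $P^z$-a.s., for each $T$, as $p\downarrow\alpha$,
\begin{equation}\label{eq:add}
\sup_{0\le a\le u\le b\le T,\ u\in\Lambda}\big(V_p(Y,[a,b])-V_p(Y,[a,u])-V_p(Y,[u,b])\big)\to0 .
\end{equation}
Otherwise there is a sequence of exponents decreasing to $\alpha$ along which the difference stays bounded below and the points $s_i\le u_i\le t_i$ of Lemma \ref{lem:glue} converge, say to $s,u,t$. Then $u\in\Lambda$, and the last bound of the lemma forces $s<u<t$. The identity in the lemma shows that the variations over $[s_i,t_i]$ stay bounded. Hence $V_\alpha(Y)$ is finite on a neighborhood of $u$, contradicting Theorem \ref{thm:test}.

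On $[0,\tau_0]$, the monotone functions $V_p(Y,[0,\cdot])$ converge pointwise to a continuous limit, hence uniformly. By \eqref{eq:add} at $u=\tau_0$ and the strong Markov property, we may therefore assume $z=0$. In the same way, $V_p(Y,[G(t),t])\to V_\alpha(Y,[G(t),t])$ uniformly on each excursion. This convergence is uniform on $[0,T]$: for $\eta<1$, finitely many excursions have $\ell>\eta$, and on the others both sides are at most $\eta$.

Proposition \ref{prop:D}, scaling and the Borel--Cantelli lemma give $\Delta_{p_j}((0,a])\to\lambda a$ a.s.\ for all rational $a>0$. The function $u\mapsto V_p(Y,[0,u])-\sum_{e\subset[0,u]}w_p(e)$ is nondecreasing on $\Lambda$ and equals $\Delta_p((0,a])$ at $u=\sigma(a)$. Along $p_j$ it therefore converges to $\lambda L(u)$, locally uniformly on $\Lambda$. Together with Proposition \ref{prop:Q}, this proves \eqref{eq:main} along $p_j$ on $\Lambda$ and identifies $W\circ\sigma$. Applying \eqref{eq:add} at $u=G(t)$ extends the convergence to all $t$, locally uniformly.

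It remains to pass from $p_j$ to all $p$. On $[\eps_{j+1},\eps_j]$, the convex function $\eps\mapsto V_{\alpha+\eps}(Y,[0,t])$ lies below its chord over that interval. It lies above the continuation of its chord over the longer interval $[\eps_j,\eps_{j-1}]$. These two lines differ by $o(1)$ from the corresponding lines for $\kappa L(t)/\eps+W(t)$. The latter differ from that function by $O((\eps_{j-1}-\eps_{j+1})^2\eps_{j+1}^{-3})=O(j^{-1/2})$. All these bounds are uniform for $t\le T$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Q}}

Let $\hat e$ be the excursion $e$ rescaled to have $\ell=1$. By scaling and Lemma \ref{lem:tails}, on $\{\ell>0\}$ we have
\begin{equation}\label{eq:polar}
\n(d\ell,d\hat e)=\ell^{-1-\alpha}\,d\ell\,\mu(d\hat e)
\end{equation}
for a finite nonzero measure $\mu$. The function $\kappa_p=\mu(w_p)$ is positive, finite, nonincreasing and convex on $[1,\infty)$. Also $\n(w_\alpha>x)=\kappa_\alpha/(\alpha x)$, so $\kappa=\kappa_\alpha$.

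\begin{lemma}\label{lem:deriv}
The function $p\mapsto\kappa_p$ has a finite right derivative $\kappa'$ at $p=\alpha$.
\end{lemma}

\begin{proof}
For $\alpha>1$ this follows from convexity. Consider the wedge with $\alpha=1$. Cut each step at the alternate hitting times of $\partial S_1$ and $\partial S_2$. On each resulting piece $Y$ moves in a single direction, by a distance $x_i$ say.

Suppose that a step of level $0$ has $N$ pieces. On all but two of them, $Z$ is displaced by at least a constant $c$. The squared displacements of $X$ over the pieces have total mean $2E^zT_*$, so
\[
c^2(E^zN-2)\le4E^zT_*+2E^zV_1(Y,[0,T_*])^2\le C .
\]
The step functional $f=\sum_i\sqrt{x_i}$ satisfies $f^{4/3}\le(NV_1)^{2/3}\le N+V_1^2$. Thus Lemma \ref{lem:steps} applies with $b=1/2$ and $q=4/3$.

Over a whole excursion, $\ell=\sum x_i$ and $w_p\ge\sum x_i^p$. For $0<y\le1$ we have $y-y^p\le\eps y\log(1/y)\le\eps\sqrt y$. Taking $y=x_i/\ell$ and using \eqref{eq:polar},
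\[
(\kappa_1-\kappa_p)\log2=\n\big(\ell(1-w_p/\ell^p);1\le h<2\big)\le\eps\,\n\big(\sqrt\ell\,f^{(0)};1\le h<2\big).
\]
The last integral is finite by H\"older's inequality, and convexity finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Q}]
For $p\ge\alpha$, let $M_p(a)$ be the compensated sum of $w_p$ over the excursions in $(0,a]$ with $\ell\le1$. Since $w_p\le\ell^\alpha$ on this set, $M_p(a)$ is bounded in $L^2$ uniformly in $p$. By \eqref{eq:polar}, $\n(w_p;\ell\le1)=\kappa_p/\eps$, so
\[
Q_p((0,a])-\frac{\kappa a}{\eps}=\sum_{e\text{ in }(0,a],\ \ell>1}w_p(e)+M_p(a)+\frac{\kappa_p-\kappa}{\eps}\,a .
\]
The first term is a finite sum that converges as $p\downarrow\alpha$, and the last term tends to $\kappa'a$. This proves the first claim. On $\{\ell\le1\}$ we have $0\le w_\alpha-w_p\le\ell^\alpha$. By Doob's inequality and Lemma \ref{lem:deriv},
\[
E\sup_{a\le b}|M_p(a)-M_\alpha(a)|^2\le4b\,\n\big(\ell^\alpha(w_\alpha-w_p);\ell\le1\big)=4b\Big(\frac\kappa\alpha-\frac{\kappa_p}p\Big)\le Cb\eps .
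\]
Since $\sum\eps_j<\infty$, convergence along $p_j$ is almost sure. The limit is in L\'evy--It\^o form, with jumps $w_\alpha(e)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:D}}

If $I$ has halves $I^-$ and $I^+$, put $\Gamma_p(I)=V_p(I)-V_p(I^-)-V_p(I^+)\ge0$. Write $\Gamma_p=\Gamma_p((0,2])$. Let $\mathcal D_k$ be the set of dyadic subintervals of $(0,1]$ of length $2^{-k}$.

\begin{lemma}\label{lem:dyadic}
Almost surely, $\Delta_p=\sum_{k\ge0}\sum_{I\in\mathcal D_k}\Gamma_p(I)$. In particular, $E\Delta_p=E\Gamma_p/(2^{p/\alpha}-2)$.
\end{lemma}

\begin{proof}
The sum telescopes, so we must show that $\sum_{I\in\mathcal D_k}V_p(I)$ decreases to $Q_p((0,1])$. Fix $p'\in(\alpha,p)$ and $\eta>0$. Choose $\delta$ so that $Y$ oscillates by at most $\eta$ on subintervals of $[0,\sigma(1)]$ of length $2\delta$.

Since $\sigma$ is c\`adl\`ag, for large $k$ each $I\in\mathcal D_k$ carries at most one excursion longer than $\delta$, and the rest of its time interval has length at most $2\delta$. Cut this time interval at the ends of the long excursion, if there is one. As $V_p^{1/p}$ is subadditive under concatenation, Minkowski's inequality gives
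\[
\Big(\sum_{I\in\mathcal D_k}V_p(I)\Big)^{1/p}\le Q_p((0,1])^{1/p}+2\big(\eta^{p-p'}V_{p'}((0,1])\big)^{1/p}.
\]
Now let $\eta\downarrow0$. The formula for the mean follows by scaling.
\end{proof}

Let $O,O'$ be the oscillations of $Y$ over two disjoint local time intervals of length $a$. Condition on one of them and apply Lemma \ref{lem:tails} to the other. This gives, for $x,K>0$,
\begin{equation}\label{eq:two}
P\big(g_p(O,O')>x,\ O\vee O'>K\big)\le Cax^{-\alpha}E[O^{\alpha(p-1)};O>K]\le Ca^2x^{-\alpha}K^{-\alpha(2-p)} .
\end{equation}
The restriction is automatic for $K=x^{1/p}$, and so
\begin{equation}\label{eq:two2}
P(g_p(O,O')>x)\le Ca^2x^{-2\alpha/p}.
\end{equation}

The next lemma is the key estimate. An increment that crosses the midpoint forfeits the variation of the small excursions it spans, which is of order $1/\eps$. It can only be worthwhile if two large oscillations lie close together.

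\begin{lemma}\label{lem:key}
Let $\varphi(x)=\sum_{j\ge0}\min\{1,(2^jx)^{-3/2}\}$. Then $P(\eps\Gamma_p>x)\le C\eps^2\varphi(x)$ for all $x>0$. Consequently, $E\Gamma_p^q\le C\eps^{2-q}$ for $q\in\{1,5/4\}$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma_p>0$, and take $s<\sigma(1)<t$ from Lemma \ref{lem:glue}. Choose $\delta=2^{-j}$, $j\ge2$, with
\[
2\delta<\max\{1-L(s),\,L(t)-1\}\le4\delta .
\]
Divide $(1-4\delta,1+4\delta]$ into eight cells of length $\delta$. Almost surely $\sigma$ has no jump at a dyadic point. So the corresponding time intervals cover $[s,t]$, and at least two of them lie inside $[s,t]$.

Let $O_1\ge O_2$ be the two largest oscillations of $Y$ over the cells. Put $H_\delta=112\,g_p(O_1,O_2)$, and let $U_\delta$ be the minimum of $V_p$ over the cells. Let $y$ be the increment of $Y$ over the part of $[s,t]$ in the cell of largest oscillation, with $y=0$ if this part is empty. Then
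\[
V_p(Y,[s,t])=\|Y(t)-Y(s)\|^p\le(\|y\|+7O_2)^p\le\|y\|^p+H_\delta .
\]
That cell lies on one side of $\sigma(1)$, so Lemma \ref{lem:glue} gives $\Gamma_p\le H_\delta$. Some other cell lies entirely inside $[s,t]$, so $V_p(Y,[s,t])\ge\|y\|^p+U_\delta$, and hence $U_\delta\le H_\delta$. By scaling, and since $\delta^{p/\alpha}\le\delta$,
\[
P(\eps\Gamma_p>x)\le\sum_{j\ge2}P(\eps2^{-j}H>x,\ U\le H),
\]
where $H$ and $U$ are formed from eight cells of unit length.

By \eqref{eq:two2}, $P(H>y)\le Cy^{-2\alpha/p}$. Note also that $\eps^{2\alpha/p}\le C\eps^2$. Next,
\[
E\exp(-Q_p((0,1]))\le\exp\big(-\tfrac12\n(w_p;\ell\le1)\big)\le\exp(-\kappa_2/(2\eps)).
\]
With $c=\kappa_2/4$, this yields $P(U\le H)\le8e^{-c/\eps}+P(H>c/\eps)\le C\eps^2$. The $j$th term of the sum is therefore at most $C\eps^2\min\{1,(2^jx)^{-2\alpha/p}\}$, and $2\alpha/p\ge3/2$. The moment bounds follow because $\int_0^\infty x^{q-1}\varphi(x)dx<\infty$ for $0<q<3/2$.
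\end{proof}

Lemmas \ref{lem:dyadic} and \ref{lem:key} show that $E\Delta_p$ is bounded. Since $\eps^{p/\alpha}\sim\eps$, Proposition \ref{prop:Q} and scaling give
\begin{equation}\label{eq:cost}
V_p((0,\eps u])\to\kappa u\quad\text{in probability},\qquad u>0 .
\end{equation}
For two excursions, let $ee'$ denote the concatenation of their pieces of $Y$, and put
\[
\gamma(e,e')=V_\alpha(ee')-w_\alpha(e)-w_\alpha(e'),\qquad A=(\n\otimes\n)(\gamma>1).
\]
By scaling, $(\n\otimes\n)(\gamma>x)=Ax^{-2}$.

\begin{lemma}\label{lem:limit}
We have $A<\infty$, and $E\Gamma_p/\eps\to(2\log2)A/\kappa$ as $p\downarrow\alpha$.
\end{lemma}

\begin{proof}
Let $\Gamma'=\Gamma_p((0,2\eps])$, which has the law of $\eps^{p/\alpha}\Gamma_p$. We show that for each $x>0$,
\begin{equation}\label{eq:point}
\eps^{-2}P(\Gamma'>x)\to\int_0^1\!\!\int_0^1\frac{A}{(x+\kappa(u+u'))^2}\,du\,du' .
\end{equation}
By Lemma \ref{lem:key}, the left side is at most $C\varphi(x)$. So \eqref{eq:point} implies $A<\infty$, and it may be integrated in $x$. The lemma then follows from $\int_0^1\int_0^1(u+u')^{-1}du\,du'=2\log2$.

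Fix $\eta>0$. Let $N^-$ and $N^+$ count the excursions with $\ell>\eta$ in the two halves of $(0,2\eps]$.

\emph{Both halves contain such an excursion.} The counts are independent Poisson variables with mean $O(\eps)$, so $P(\Gamma'>x,N^-N^+\ge1)=E[N^-N^+;\Gamma'>x]+O(\eps^3)$. The stable process $Y\circ\sigma$ has no Gaussian part, so by the L\'evy--It\^o decomposition $Y$ is a function of the point process of excursions. Adding a point to that process splices the corresponding piece into $Y$. The Mecke formula \cite[Theorem 4.4]{LP} therefore gives
\[
\eps^{-2}E[N^-N^+;\Gamma'>x]=\int_0^1\!\!\int_0^1\!\iint_{\ell(e),\ell(e')>\eta}P(\Gamma''>x)\,\n(de)\,\n(de')\,du\,du',
\]
where $\Gamma''$ is $\Gamma'$ computed after inserting $e$ at local time $\eps(1-u)$ and $e'$ at local time $\eps(1+u')$.

The spliced path is a concatenation $f_1ef_2f_3e'f_4$, with the midpoint between $f_2$ and $f_3$. In probability, each $\osc f_i\to0$, and $V_p(f_2)+V_p(f_3)\to\kappa(u+u')$ by \eqref{eq:cost}. By Lemma \ref{lem:glue}, $V_p$ is additive up to $o(1)$ when a piece of vanishing oscillation is joined to a piece of bounded oscillation. Thus
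\[
\Gamma''=V_p(ef_2f_3e')-w_p(e)-w_p(e')-\kappa(u+u')+o(1).
\]
By the same additivity, partitions of $ef_2f_3e'$ with a point in $f_2f_3$ have supremum $w_p(e)+w_p(e')+\kappa(u+u')+o(1)$. The remaining partitions have supremum $V_p(ee')+o(1)$, since deleting $f_2f_3$ changes only one increment, and by a vanishing amount. Hence $\Gamma''\to(\gamma(e,e')-\kappa(u+u'))^+$ in probability. By bounded convergence,
\[
\eps^{-2}P(\Gamma'>x,N^-N^+\ge1)\to\int_0^1\!\!\int_0^1(\n\otimes\n)\big(\gamma>x+\kappa(u+u');\ \ell(e),\ell(e')>\eta\big)\,du\,du'.
\]
As $\eta\downarrow0$, this increases to the right side of \eqref{eq:point}.

\emph{One half contains no such excursion.} Let $O^\pm$ be the oscillations of $Y$ over the two halves, so that $\Gamma'\le4g_p(O^-,O^+)$. Fix $K\ge1$. By \eqref{eq:two},
\[
P(\Gamma'>x,\ O^-\vee O^+>K)\le C\eps^2x^{-\alpha}K^{-\alpha(2-p_0)} .
\]
On the rest of $\{\Gamma'>x\}$, both $O^\pm$ exceed $y=x/(4K)$. Suppose that $\eta\le y/8$, $N^-=0$ and $O^->y$. Up to the first zero of $Z$ after $\|Y\|$ reaches $y/8$, we have $\|Y\|\le y/4$. After that zero, $Y$ must move by a further $y/4$ within local time $\eps$. The strong Markov property and Lemma \ref{lem:tails} give $P(O^->y,N^-=0)=O(\eps^2)$. The independent event $\{O^+>y\}$ reduces this to $O(\eps^3)$, and the case $N^+=0$ is symmetric. Letting $\eps\downarrow0$, then $\eta\downarrow0$, and then $K\to\infty$ proves \eqref{eq:point}.
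\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:D}]
Since $2^{p/\alpha}-2\sim(2\log2)\eps/\alpha$, Lemmas \ref{lem:dyadic} and \ref{lem:limit} give $E\Delta_p\to\alpha A/\kappa$. Let $q=5/4$. Independent centered variables $\chi_i$ satisfy $E|\sum\chi_i|^q\le2\sum E|\chi_i|^q$ \cite{BEss}. Apply this at each level $\mathcal D_k$ in Lemma \ref{lem:dyadic}. By scaling and Lemma \ref{lem:key},
\[
\|\Delta_p-E\Delta_p\|_q\le C\sum_{k\ge0}2^{k/q}2^{-k}\|\Gamma_p\|_q\le C\eps^{(2-q)/q}.\qedhere
\]
\end{proof}

\subsection{The Value of $\kappa$ in the Wedge with $\alpha=1$}

Rotate the wedge by $-\theta_1$ and use Cartesian coordinates $(x,y)$. Then $\rho=x$, the edges have polar angles $-\theta_1$ and $\theta_2$, and $v_1$ and $v_2$ point straight up and straight down. Let $dK$ be the variation measure of $Y$ away from $\Lambda$.

Put $f(x,y)=x\,\chi(y/x)$, where $\chi'(s)=\arctan s+(\theta_1-\theta_2)/2$. Then $\triangle f=1/x$, $|f|\le Cx$, the gradient of $f$ is bounded, and $\nabla f(Z)\cdot dY=-(\xi/2)\,dK$. Let $\rho(z)=1$ and $R=2^N$, and let $\tau$ be the exit time of $\rho(Z)$ from $(0,R)$. Up to time $\tau$, $\rho(Z)$ is a Brownian motion. It\^o's formula for $f$ and for $x\log x$ gives, uniformly in $z$ and $R$,
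\[
\frac\xi2E^zK([0,\tau])=\frac12E^z\int_0^\tau\frac{dt}{\rho(Z(t))}+O(1)=\log R+O(1).
\]

By Lemma \ref{lem:steps}, the part of $K([0,\tau])$ accumulated while $\rho(Z)<1$ has mean $O(1)$. By the same lemma and \eqref{eq:hit}, the part of $K([\tau,\tau_0])$ accumulated while $\rho(Z)\le R$ has mean at most $R^{-1}\cdot CR$. Since $\n(h\ge1)=1$, we obtain
\[
\n\Big(\int1\{1\le\rho(Z)\le R\}\,dK\Big)=\frac2\xi\log R+O(1).
\]
By \eqref{eq:polar}, the left side equals $\mu(1)\log R=\kappa\log R$. Hence $\kappa=2/\xi$, which completes the proof of Theorem \ref{thm:exp}.

\section{Proof of Theorem \ref{thm:poly}}\label{sec:poly}

Now let $Z$ be a polyhedral RBM, assume \eqref{eq:trans}, and put $D(t)=\dist(Z(t),\Sigma)$. In Lemmas \ref{lem:up} and \ref{lem:low}, $\tau\le T$ is a stopping time, $r$ ranges over $\{2^{-k}:k\ge0\}$, and constants may depend on $p$ and $T$.

\begin{lemma}\label{lem:osc}
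There is a constant $C_0$ such that a.s.\ $\osc(Z,J)\le C_0\osc(X,J)$ for every compact interval $J$.
\end{lemma}

\begin{proof}
For a face $F$, let $U_F$ be $S$ with the facets that do not contain $F$ removed. Put $E_{\{0\}}=\R^d$. While $Z$ stays in $U_F$, the increments of $Y$ lie in $E_F$. We prove the inequality for intervals on which $Z\in U_F$, by induction on the codimension of $F$. The case $F=S$ is trivial, and the case $F=\{0\}$ is the lemma.

Let $C'$ be a constant that works for all faces $F'\supsetneq F$, and put $\delta_F=\dist(\cdot,\spn F)$. Consider the unit vectors $x\perp F$ with $n_i\cdot x\ge0$ whenever $F_i\supset F$. They form a compact set, covered by the open sets
\[
\{x:n_i\cdot x>0\text{ whenever }F_i\supset F\text{ and }F_i\not\supset F'\},\qquad F'\supsetneq F .
\]
These open sets are invariant under dilations and under translations along $F$. A Lebesgue number of the cover thus gives $c>0$ with the following property: if $x\in S$ and $\delta_F(x)>0$, then the points of $U_F$ within distance $c\delta_F(x)$ of $x$ all lie in a single $U_{F'}$ with $F'\supsetneq F$.

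Suppose that $Z\in U_F$ on $J$, and let $w=\osc(X,J)$. If $c\delta_F(Z(u))>C'w$ for some $u\in J$, the induction hypothesis prevents $Z$ from reaching distance $c\delta_F(Z(u))$ from $Z(u)$ during $J$, in either direction of time. So $Z\in U_{F'}$ on $J$ and $\osc(Z,J)\le C'w$.

Otherwise $\delta_F(Z)\le C'w/c$ throughout $J$. Every increment $y$ of $Y$ then satisfies $\delta_F(y)\le(1+2C'/c)w$. By \eqref{eq:trans}, $\delta_F$ is a norm on $E_F$, so $\|y\|\le Cw$.
\end{proof}

\begin{lemma}\label{lem:up}
With $B$ as in Section \ref{sec:test}, $EB(r,[0,\tau])\le C\big(1+E\int_0^\tau(D(t)\vee r)^{-1}dt\big)$.
\end{lemma}

\begin{proof}
Hoffman's bound \cite{Hof} gives $\dist(x,F_i\cap F_j)\le C(\dist(x,F_i)+\dist(x,F_j))$. So there is $c\le1/4$ such that the closed ball of radius $2c\dist(x,\Sigma)$ about any $x\in S\setminus\Sigma$ meets at most one facet.

Cut time into \emph{$r$-blocks} at the successive times at which $X$ has moved by $\eta r$. By Lemma \ref{lem:osc}, we can fix $\eta$ so that $Z$ and $Y$ oscillate by at most $cr$ on a block. Given the past, a block has mean duration $\eta^2r^2/d$. The remaining duration of the block in progress at time $\tau$ has at most this mean. Hence, for any interval $I\subset\R_+$,
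\begin{multline}\label{eq:blocks}
r\,E\,\#\{r\text{-blocks beginning by time }\tau\text{ with }D\in I\}\\
\le Cr+Cr^{-1}E\Leb\{t\le\tau:\dist(D(t),I)\le r/4\}.
\end{multline}

On a block that begins with $D\ge r/2$, the process $Z$ meets at most one facet. So $Y$ moves in a single direction there, and its variation is at most $cr$. Let $K$ be the variation measure of $Y$ on $\{t\le\tau:D(t)>0\}$. Taking $I=[r/2,3r]$ in \eqref{eq:blocks} gives
\[
EK(r\le D\le2r)\le Cr+Cr^{-1}E\Leb\{t\le\tau:r/4\le D(t)\le4r\}.
\]
Taking $r=1$ and $I=[1/2,\infty)$ gives $EK(D\ge1)\le C$. Summing over scales shows that $EK(D\ge r)$ satisfies the bound in the lemma.

Now let $\tilde Y$ be $Y$ frozen at its initial value on each $r$-block that begins with $D\le2r$, and equal to $Y$ elsewhere. Its variation on $[0,\tau]$ is at most $K(D\ge r)$ plus $r$ times the number of frozen blocks. We conclude by \eqref{eq:blocks} with $I=[0,2r]$ and by \eqref{eq:approx}.
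\end{proof}

\begin{lemma}\label{lem:low}
For $1\le p<2$, $E\int_0^\tau D(t)^{p-2}dt\le C(1+EV_p(Y,[0,\tau]))$.
\end{lemma}

\begin{proof}
There is $c\le1/8$ with the following property. From each $x\in S$ with $\delta=\dist(x,\Sigma)>0$, there is a segment of length at most $3\delta$ that stays at distance at least $4c\delta$ from $\Sigma$ and ends at distance at least $\delta/2$ from $S$.

To see this, scale so that $\delta=1$, and let $y\in F_i$ be a point of $\Sigma$ nearest to $x$. The set $\Sigma$ lies in a union of at most $m^2$ hyperplanes through $x$. By a volume count, the ball of radius $1/2$ about $y-n_i$ contains a point $x'$ whose distance from all of them is at least a constant $c'$. Points of $[x,x']$ within $1/2$ of $x$ are at distance at least $1/2$ from $\Sigma$, and the others are at distance at least $c'/5$.

Define successive \emph{$r$-trials} as follows. A trial begins as soon as $D\in[r,2r]$ and the previous $r$-trial has ended. It ends when time $r^2$ has elapsed, or $D$ leaves $(cr,9r)$, or $Y$ has moved by $cr$. In the last case we call it a success.

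With conditional probability at least a constant $q>0$, the increments of $X$ follow the above segment to within $cr$, at constant speed over time $r^2$. On this event $Z$ stays within $2cr$ of the moving point throughout the trial. So $D$ cannot leave $(cr,9r)$, and the trial cannot last for time $r^2$ because $Z\in S$. The trial is therefore a success.

Let $N_r$ count the successful $r$-trials completed by time $\tau$. The mean number of $r$-trials begun by time $\tau$ is at most $(1+EN_r)/q$, and so
\[
E\int_0^\tau D(t)^{p-2}dt\le T+q^{-1}\sum_rr^p(1+EN_r).
\]
Trials of the same scale do not overlap, and neither do trials whose scales differ by a factor greater than $9/c$. Hence $\sum_r(cr)^pN_r\le CV_p(Y,[0,\tau])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $J_i$ be the intervals of a partition of $[0,T]$, and let $A_i$ be the event that $Z$ meets $\partial S$ during $J_i$. Off $A_i$, the process $Y$ is constant on $J_i$. By Lemma \ref{lem:osc} and the Cauchy--Schwarz inequality,
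\[
E\sum_i\osc(Y,J_i)^2\le C\sum_i|J_i|P(A_i)^{1/2}\le C\Big(T\,E\sum_i|J_i|1_{A_i}\Big)^{1/2}.
\]
The set of times at which $Z\in\partial S$ is closed and Lebesgue null, so the right side tends to zero with the mesh. Thus $Y$ has zero energy and $Z$ is a Dirichlet process.

The processes $\int_0^tD(s)^{p-2}ds$ and $V_p(Y,[0,t])$ are adapted, nondecreasing and left-continuous. So each is at most $N$ at the infimum of the times when it exceeds $N$. By stopping at these times, it suffices to show that if either process has finite mean at $\tau$, then the other is a.s.\ finite at $\tau$.

One direction is Lemma \ref{lem:low}. For the other, we use Lemma \ref{lem:up}. When $p=1$, $V_1(Y,[0,\tau])$ is the increasing limit of $B(r,[0,\tau])$ as $r\downarrow0$. When $1<p<2$,
\[
V_p(Y,[0,\tau])\le\osc(Y,[0,T])^{p-1}B(1,[0,\tau])+2\sum_rr^{p-1}B(r,[0,\tau]),
\]
and $\sum_rr^{p-1}/(D\vee r)\le CD^{p-2}$. This proves the equivalence. Finally, a continuous semimartingale of zero energy has finite variation, so the case $p=1$ gives the semimartingale criterion.
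\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BL} W. M. Bednorz and R. M. \L ochowski. Integrability and concentration of the truncated variation for the sample paths of fractional Brownian motions, diffusions and L\'evy processes. \emph{Bernoulli} 21 (2015), 437--464.
\bibitem{BE} A. Bernard and A. El Kharroubi. R\'egulations d\'eterministes et stochastiques dans le premier ``orthant'' de $\R^n$. \emph{Stochastics Stochastics Rep.} 34 (1991), 149--167.
\bibitem{Bret} J. Bretagnolle. $p$-variation de fonctions al\'eatoires. In \emph{S\'eminaire de Probabilit\'es VI}, Lecture Notes in Math. 258, Springer, 1972.
\bibitem{CK} C. Costantini and T. G. Kurtz. A reverse ergodic theorem for inhomogeneous killed Markov chains and application to a new uniqueness result for reflecting diffusions. arXiv:2106.07208.
\bibitem{DW} J. G. Dai and R. J. Williams. Existence and uniqueness of semimartingale reflecting Brownian motions in convex polyhedrons. \emph{Theory Probab. Appl.} 40 (1996), 1--40.
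\bibitem{FT} B. Fristedt and S. J. Taylor. Strong variation for the sample functions of a stable process. \emph{Duke Math. J.} 40 (1973), 259--278.
\bibitem{FV} P. K. Friz and N. B. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.
\bibitem{Green} P. E. Greenwood. The variation of a stable path is stable. \emph{Z. Wahrsch. Verw. Gebiete} 14 (1969), 140--148.
\bibitem{Hof} A. J. Hoffman. On approximate solutions of systems of linear inequalities. \emph{J. Res. Nat. Bur. Standards} 49 (1952), 263--265.
\bibitem{Kal} O. Kallenberg. \emph{Foundations of Modern Probability}, 2nd ed. Springer, 2002.
\bibitem{KR} W. Kang and K. Ramanan. A Dirichlet process characterization of a class of reflected diffusions. \emph{Ann. Probab.} 38 (2010), 1062--1105.
\bibitem{KR2} W. Kang and K. Ramanan. On the submartingale problem for reflected diffusions in domains with piecewise smooth boundaries. \emph{Ann. Probab.} 45 (2017), 404--468.
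\bibitem{Kwon} Y. Kwon. Reflected Brownian motion in a cone: semimartingale property. \emph{Probab. Theory Related Fields} 101 (1995), 211--226.
\bibitem{KW} Y. Kwon and R. J. Williams. Reflected Brownian motion in a cone with radially homogeneous reflection field. \emph{Trans. Amer. Math. Soc.} 327 (1991), 739--780.
\bibitem{LLR} P. Lakner, Z. Liu and J. Reed. Reflected Brownian motion with drift in a wedge. \emph{Queueing Syst.} 105 (2023).
\bibitem{LRZ} P. Lakner, J. Reed and B. Zwart. A Dirichlet process characterization of RBM in a wedge. arXiv:1605.02020. Published as: On the roughness of the paths of RBM in a wedge. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019), 1566--1598.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem{Man} M. Manstavi\v cius. $p$-variation of strong Markov processes. \emph{Ann. Probab.} 32 (2004), 2053--2066.
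\bibitem{Ram} K. Ramanan. Reflected diffusions defined via the extended Skorokhod map. \emph{Electron. J. Probab.} 11 (2006), 934--992.
\bibitem{Taylor} S. J. Taylor. Exact asymptotic estimates of Brownian path variation. \emph{Duke Math. J.} 39 (1972), 219--241.
\bibitem{VW} S. R. S. Varadhan and R. J. Williams. Brownian motion in a wedge with oblique reflection. \emph{Comm. Pure Appl. Math.} 38 (1985), 405--443.
\bibitem{BEss} B. von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36 (1965), 299--303.
\bibitem{Wsemi} R. J. Williams. Reflected Brownian motion in a wedge: semimartingale property. \emph{Z. Wahrsch. Verw. Gebiete} 69 (1985), 161--176.
\bibitem{Wloc} R. J. Williams. Local time and excursions of reflected Brownian motion in a wedge. \emph{Publ. Res. Inst. Math. Sci.} 23 (1987), 297--319.
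\end{thebibliography}

\end{document}
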